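\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\sO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\length}{\ell}
\DeclareMathOperator{\lm}{c_{LM}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
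\theoremstyle{remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Semistable singularities and discriminants]{Semistable singularities are semi-log canonical: a proof via discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Smirnov proved that semistable, and more generally lim-stable, $\Q$-Gorenstein singularities are semi-log canonical. We give a short proof that does not use the minimal model program. Stability bounds the order of the discriminant of every Noether normalization, and a valuation of negative log discrepancy produces a Noether normalization that violates this bound.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Overview}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$. By a theorem of Lech \cite{Lech}, the multiplicity of an $\m$-primary ideal is at most a fixed multiple of its colength. The best multiple is measured by the \emph{Lech--Mumford constant}
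\[
\lm(R)\coloneqq\sup_{\sqrt I=\m}\frac{\eh(I)}{d!\,\length(R/I)}.
\]
Mumford \cite{Mumford} called $R$ \emph{semistable} when $\lm(R[[T]])=1$, and showed that this holds at the closed points of an asymptotically Chow semistable variety. He also showed that the numbers $\lm(R[[T_1,\dots,T_r]])\geq1$ do not increase with $r$. Ma and Smirnov \cite{MS} call $R$ \emph{lim-stable} when they tend to $1$. Thus semistable rings are lim-stable.

Odaka \cite{Odaka} proved that K-semistable varieties are semi-log canonical, and the main theorem of \cite{MS} is the local counterpart of his result. Our purpose is to give a simpler proof of it, in the following form.

\begin{theoremx}[Theorem~\ref{thm: main}]\label{thm A}
Let $(R,\m)$ be an excellent, $(\mathrm S_2)$, $(\mathrm G_1)$ and $\Q$-Gorenstein local ring with a dualizing complex. Assume that $R$ is essentially of finite type over a field of characteristic zero, or that $\dim(R)=2$. If $R$ is lim-stable, then $R$ is semi-log canonical.
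\end{theoremx}

This contains \cite[Theorem A]{MS} and its stronger version \cite[Theorem 5.5.3]{MS}. It also covers surfaces of residue characteristic two, which are excluded there.

The proof in \cite{MS} obtains a destabilizing ideal from the semi-log canonical modification of Odaka and Xu \cite{OX}, whose existence rests on the minimal model program for log canonical pairs and on Koll\'ar's gluing theory. To apply it, one first shows that lim-stability localizes \cite[Theorem 2.3.2]{MS} and classifies lim-stable curves \cite[Theorem 4.2.1]{MS}. One then needs an asymptotic Riemann--Roch formula on the modification \cite[Section 5.2]{MS}.

None of these steps occurs below. In characteristic zero we count lengths, and our only geometric tools are resolution of singularities and two textbook properties of multiplier ideals on a smooth variety. For surfaces we use the intersection form of a resolution.

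\subsection*{Detailed results}
The argument is easiest to see when $R$ is the local ring at a closed point of a normal variety of dimension $d\geq2$ over a field $k$ of characteristic zero. We assume this for the next two statements, and write $\eh(I;\Gamma)$ for the multiplicity of $I$ on a divisor $\Gamma$.

\begin{theoremx}[Proposition~\ref{prop: Jacobian}]\label{thm B}
Let $Q=(f_1,\dots,f_d)$ be a parameter ideal and let $\Gamma=\Div(df_1\wedge\dots\wedge df_d)$. If $R$ is lim-stable, then $\eh(Q;\Gamma)\leq d\eh(Q)$.
\end{theoremx}

Equivalently, the order of the discriminant of $k[[f_1,\dots,f_d]]\subseteq\widehat R$ is at most $d$ times the degree. The second statement does not involve stability.

\begin{theoremx}[Proposition~\ref{prop: approximation}]\label{thm C}
Let $v=\ord_E$ be a divisorial valuation centered at $\m$, with valuation ideals $\fa_n$ and volume $V$. Then $\eh(\fa_n)\leq Vn^d+O(n^{d-2})$ for sufficiently divisible $n$.
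\end{theoremx}

Now let $R$ be $\Q$-Gorenstein and lim-stable, and let $Q$ be a minimal reduction of $\fa_n$. Differentiating gives $v(\Gamma)\geq dn-A(v)$, where $A(v)$ is the log discrepancy. A length count (Lemma~\ref{lem: volume}) and the two theorems then give
\[
Vn^{d-1}\big(dn-A(v)\big)\leq\eh(Q;\Gamma)\leq d\eh(Q)\leq dVn^d+O(n^{d-2}).
\]
Hence $A(v)\geq0$, which proves Theorem~\ref{thm A} for such $R$. When $R$ is not normal, we run the same computation with finitely many additional valuations close to the conductor (Lemma~\ref{lem: valuations}). This takes the place of gluing.

Several ideas come from earlier work. Lemma~\ref{lem: reduced} and Proposition~\ref{prop: integral} are versions of \cite[Propositions 2.2.4 and 4.1.3]{MS}, and we include their short proofs. The idea of testing stability on the second coefficient of fractional powers of an ideal is also from \cite{MS}. For projective varieties, a link between discriminants and stability appears in the work of Paul \cite{Paul}. Our use of multiplier ideals follows the proof of Fujita's theorem by Demailly, Ein and Lazarsfeld \cite{DEL}; see \cite{ELS} for valuation ideals. The closest precedent for the method is Trusiani's construction of special Fujita approximations, with its appendix by Boucksom \cite{Trusiani}. There, Jacobians and uniform global generation control the discrepancies of blowups of base ideals on a smooth variety. We do not use its results, and the role of the orthogonality theorem in that paper is played here by a single Koszul relation.

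\subsection*{Notations and Conventions}
Rings are commutative and Noetherian, and $\overline I$ is the integral closure of $I$. A \emph{filtration} is a decreasing family $\{I_t\}_{t\in\mathbb R}$ of ideals of finite colength such that $I_sI_t\subseteq I_{s+t}$ and $I_t$ is the unit ideal for $t\leq0$. We refer to \cite{SH} for multiplicities and to \cite{Kollar} for singularities of pairs. Resolutions exist by \cite{Hironaka} in characteristic zero and by \cite{Lipman78} in dimension two.

\section{Preliminaries}

\subsection{Normalization and multiplicities}
The proof of Theorem~\ref{thm A} will reduce at once to the following situation.

\begin{setting}\label{set: general}
The local ring $(R,\m)$ is excellent, reduced and equidimensional of dimension $d\geq2$. It satisfies $(\mathrm S_2)$ and $(\mathrm G_1)$ and has a dualizing complex. Either $d=2$ or $R$ is essentially of finite type over a field of characteristic zero. We denote by $S$ the normalization of $R$ and by $\fc$ the conductor.
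\end{setting}

The ring $S$ is a finite product of normal domains, and its finitely many maximal ideals have height $d$. By $(\mathrm S_2)$, the conductor is the ideal of an effective divisor $D$ on $\Spec(S)$. If $\p$ is a height one prime of $R$, then duality over the Gorenstein ring $R_\p$ gives
\begin{equation}\label{eq: conductor}
\length_{R_\p}\big((S/\fc)_\p\big)=2\,\length_{R_\p}\big((R/\fc)_\p\big).
\end{equation}

Lengths of $S$-modules are taken over $R$. We call an ideal $I\subseteq S$ \emph{$\m$-primary} if $\sqrt I=\sqrt{\m S}$. For such an ideal and a $\Q$-divisor $\Delta=\sum c_\p[\p]$ on $\Spec(S)$, we put
\[
\eh(I)=\lim_{j\to\infty}\frac{\length(S/I^j)}{j^d/d!},\qquad
\eh(I;\Delta)=\sum_\p c_\p\lim_{j\to\infty}\frac{\length(S/(\p+I^j))}{j^{d-1}/(d-1)!}.
\]
Both numbers depend only on $\overline I$. By the associativity formula, $\eh(I;\Div g)$ and $\eh(I;D)$ are the $(d-1)$-dimensional multiplicities of $I$ on $S/gS$ and on $S/\fc$. By \eqref{eq: conductor}, that of $\m$ on $R/\fc$ is $\frac12\eh(\m;D)$. Since $\widehat S$ is reduced, a theorem of Rees \cite[Section 9.1]{SH} provides a constant $C$ with
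\begin{equation}\label{eq: Rees}
\overline{I^j}\subseteq I^{j-C}\quad\text{for all }j\geq C.
\end{equation}

\subsection{Log discrepancies}
In this subsection $R$ is as in Setting~\ref{set: general} and is $\Q$-Gorenstein. Then $K_S+D$ is $\Q$-Cartier, being the pullback of $K_R$. For a prime divisor $E$ on a resolution $\pi\colon Y\to\Spec(S)$, set
\[
A(E)=1+\ord_E\big(K_Y-\pi^*(K_S+D)\big).
\]
A \emph{divisorial valuation} is one of the form $v=c\ord_E$ with $c\in\Q_{>0}$, and $A(v)=cA(E)$. The pair $(S,D)$ is \emph{log canonical} if $A\geq0$. The ring $R$ is \emph{semi-log canonical} if, in addition, it is regular or a node at every height one prime. Here a \emph{node} is a one-dimensional local ring whose completion is a hypersurface of multiplicity two with reduced tangent cone. The additional condition is automatic.

\begin{lemma}\label{lem: node}
If $(S,D)$ is log canonical, then $R$ is semi-log canonical.
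\end{lemma}
\begin{proof}
The divisor $D$ is reduced. Localize at a height one prime $\p$ where $R$ is not regular. Then $\fc\subseteq\p$ is a nonzero radical ideal of $S$, so $\fc=\p$, and $\length(S/\fc)=2$ by \eqref{eq: conductor}. Since $\fc$ is principal in $S$, the associated graded ring of $\p$ is the subring $R/\p\oplus T(S/\fc)[T]$ of $(S/\fc)[T]$. It is reduced with Hilbert function $1,2,2,\dots$, so $R$ is a node.
\end{proof}

We next choose the valuations to be used when log canonicity fails. Fix a nonzerodivisor $h\in\fc$. For normal $R$ one may take $h=1$ and $r=0$ in the following lemma.

\begin{lemma}\label{lem: valuations}
Suppose that $(S,D)$ is not log canonical. Then there is a divisorial valuation $v_0$ with $v_0(\m)=1$ and $a\coloneqq-A(v_0)>0$. Moreover, for every $\epsilon>0$ there are divisorial valuations $v_1,\dots,v_r$ with $v_i(\m)=1$ such that:
\begin{enumerate}
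\item $A(v_i)\leq\epsilon v_i(h)-a$ for $0\leq i\leq r$;
\item every maximal ideal of $S$ is the center of some $v_i$;
\item if $I\subseteq S$ is $\m$-primary and $v_i(I)\geq t>0$ for all $i$, then $\eh(I;D)\geq t^{d-1}\eh(\m;D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a log resolution $Y$ of $D$ and $\m$ that carries a prime divisor $B_0$ with $A(B_0)<0$, and write $\m\sO_Y=\sO_Y(-F)$. Let $B\not\subseteq F$ be a prime divisor that is exceptional or lies in the strict transform $D_Y$. It meets $F$ by properness. Let $W$ be a component of $B\cap F'$, where $F'$ is a component of $F$ of multiplicity $m$. For $N\geq1$, let $v_{W,N}$ be the monomial valuation at the generic point of $W$ with weights $N$ along $B$ and $1/m$ along $F'$. Then
\[
v_{W,N}(\m)=1,\qquad A(v_{W,N})=NA(B)+A(F')/m.
\]
If $B_0\subseteq F$, we let $v_0$ be a multiple of $\ord_{B_0}$. Otherwise we take $v_0=v_{W,N}$ with $B=B_0$ and $N\gg0$.

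Let $v_1,\dots,v_r$ be all the $v_{W,N}$ with $B\subseteq D_Y$, for one large integer $N$. For these $A(B)\leq0$ and $v_{W,N}(h)\geq N$, which gives (1). Part (2) is clear if $R=S$. Otherwise $\fc\subseteq\m$, so $D$ passes through every closed point, and (2) follows again.

For (3), fix $B\subseteq D_Y$. We have $\ord_W(f|_B)\geq m\,v_{W,N}(f)$ for $f\in S$, and $\ord_W(F|_B)=m$. As this holds for every component $W$ of $F|_B$, we get $I^j\sO_B\subseteq\m^{\lfloor jt\rfloor}\sO_B$. So $I^j$ is integral over $\m^{\lfloor jt\rfloor}$ on each component of $D$. Take multiplicities and let $j\to\infty$.
\end{proof}

\section{Consequences of lim-stability}

In this section we turn lim-stability into an inequality for systems of parameters.

\subsection{An integral inequality}
Write $R_r=R[[T_1,\dots,T_r]]$ and $c_r=\lm(R_r)$.

\begin{lemma}\label{lem: reduced}
An unmixed lim-stable local ring $R$ is reduced.
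\end{lemma}
\begin{proof}
Let $\n$ be the maximal ideal of $R_r$. Testing on the ideals $\n^j+\sqrt0$ with $j\to\infty$ gives $\eh(R)\leq c_r\eh(R_{\mathrm{red}})$. Thus $\eh(R)=\eh(R_{\mathrm{red}})$, so the nilradical has dimension less than $\dim(R)$. It is therefore zero.
\end{proof}

For a function $\lambda$ of polynomial growth and $x>0$, we set
\[
\cL\lambda(x)=x^{d+1}\int_0^\infty\lambda(t)\exp(-xt)\,dt.
\]
This transform preserves inequalities and sends $t^j/j!$ to $x^{d-j}$.

\begin{proposition}\label{prop: integral}
Let $R$ be a lim-stable local ring of dimension $d$. Let $\{I_t\}$ be a filtration whose colength $\lambda(t)=\length(R/I_t)$ is asymptotic to $\mu t^d/d!$, where $\mu>0$. Then $\cL\lambda(x)\geq\mu$ for all $x>0$.
\end{proposition}
\begin{proof}
For $r\geq2$ and $\delta>0$, the ideals $J_s=\sum_{\alpha\in\N^r}I_{s-\delta|\alpha|}T^\alpha R_r$ form a filtration, and
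\[
\length(R_r/J_s)=\sum_{j\geq0}\binom{j+r-1}{r-1}\lambda(s-\delta j).
\]
As $s\to\infty$, this is asymptotic to $\mu\delta^{-r}s^{d+r}/(d+r)!$. Since $J_s^j\subseteq J_{js}$, we get $\eh(J_s)\geq\mu\delta^{-r}s^{d+r}$ for every $s>0$. Hence $\mu s^{d+r}/(d+r)!\leq c_r\delta^r\length(R_r/J_s)$, and letting $\delta\to0$ gives
\[
\frac{\mu s^{d+r}}{(d+r)!}\leq c_r\int_0^s\lambda(t)\frac{(s-t)^{r-1}}{(r-1)!}\,dt.
\]
Take $s=(r-1)/x$, so that $(s-t)^{r-1}\leq s^{r-1}\exp(-xt)$ on $[0,s]$. We obtain
\[
\frac{\mu\,(r-1)^{d+1}}{r(r+1)\cdots(r+d)}\leq c_r\,\cL\lambda(x),
\]
and it remains to let $r\to\infty$.
\end{proof}

We will apply this to filtrations that come from the normalization.

\begin{corollary}\label{cor: normalization}
In Setting~\ref{set: general}, let $R$ be lim-stable and let $I\subseteq S$ be an $\m$-primary ideal with $\m^n\subseteq\overline I$. Let $\{I_t\}$ be a filtration of $S$ with $I_j=\overline{I^j}$ for $j\in\N$, and put $\lambda(t)=\length(S/I_t)$. Then, as $x\to0$,
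\[
\cL\lambda(x)\geq\eh(I)+\Big(\eh(I;D)-\tfrac12n^{d-1}\eh(\m;D)\Big)x+O(x^2).
\]
\end{corollary}
\begin{proof}
The filtration $\{R\cap I_t\}$ of $R$ has colength $\lambda(t)-\theta(t)$, where $\theta(t)=\length(S/(R+I_t))$. Since $\m^{n\lceil t\rceil}\subseteq I_t$, we have
\[
\length\big(S/(\fc+I_t)\big)-\length\big(R/(\fc+\m^{n\lceil t\rceil})\big)\leq\theta(t)\leq\length\big(S/(\fc+I_t)\big).
\]
By \eqref{eq: Rees}, $\lambda(t)$ is asymptotic to $\eh(I)t^d/d!$, the right side is $O(t^{d-1})$, and the left side is
\[
\Big(\eh(I;D)-\tfrac12n^{d-1}\eh(\m;D)\Big)\frac{t^{d-1}}{(d-1)!}+O(1+t^{d-2}).
\]
Proposition~\ref{prop: integral} gives $\cL\lambda\geq\eh(I)+\cL\theta$, and the claim follows.
\end{proof}

\subsection{The Jacobian of a system of parameters}
From here to the end of Section~\ref{section: valuation ideals} we work in characteristic zero.

\begin{setting}\label{set: zero}
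The ring $R$ is as in Setting~\ref{set: general} and is essentially of finite type over a field $k$ of characteristic zero. After adjoining to $k$ a lift of a transcendence basis of $R/\m$, we assume that $R/\m$ is finite over $k$. We measure lengths by $\dim_k$, which multiplies all lengths and multiplicities by the same constant.
\end{setting}

We recall Dedekind's formula for the discriminant \cite[Chapter III]{Serre}. Let $O$ be a DVR of residue characteristic zero, and let $O'$ be its integral closure in a finite reduced algebra over its fraction field. If $\rho_i$ and $\gamma_i$ are the ramification indices and residue degrees, then
\begin{equation}\label{eq: Dedekind}
\ord\disc(O'/O)=\sum_i\gamma_i(\rho_i-1)=\length_O(\Omega_{O'/O}).
\end{equation}

Suppose that $f_1,\dots,f_d\in S$ generate an $\m$-primary ideal $Q$. The normal ring $\widehat S$ is finite and torsion-free of rank $\eh(Q)$ over $P=k[[f_1,\dots,f_d]]$. The torsion module $\Omega_{\widehat S/P}$ is the completion of $\Omega_{S/k}/(df_1,\dots,df_d)$, and $\Omega_{S/k}$ is free of rank $d$ in codimension one. Hence
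\[
\Gamma=\Div(df_1\wedge\dots\wedge df_d)
\]
is an effective canonical divisor on $\Spec(S)$, and $\eh(Q;\Gamma)$ is the $(d-1)$-dimensional multiplicity of the $P$-module $\Omega_{\widehat S/P}$.

\begin{proposition}\label{prop: Jacobian}
If $R$ is lim-stable and $\m^n\subseteq\overline Q$, then
\[
\eh(Q;\Gamma+D)\leq d\eh(Q)+n^{d-1}\eh(\m;D)-\eh(Q;D).
\]
\end{proposition}
\begin{proof}
Put $N=\eh(Q)$. Let $\n$ be the maximal ideal of $P$ and let $w$ be the $\n$-adic order, with valuation ring $O$. Let $O'$ be the integral closure of $O$ in the total ring of fractions of $\widehat S$. Denote by $w_i$ the extensions of $w$ given by the maximal ideals $\mathfrak q_i$ of $O'$, and set
\[
Q_t=\{y\in\widehat S\mid w_i(y)\geq t\text{ for all }i\}.
\]
If $y\in Q_j$ with $j\in\N$, then the $l$-th coefficient of the characteristic polynomial of $y$ over $P$ lies in $\n^{jl}$. It follows that $Q_j=\overline{Q^j\widehat S}$. So Corollary~\ref{cor: normalization} applies to $\{S\cap Q_t\}$, which has colength $\lambda(t)=\length(\widehat S/Q_t)$. We will bound $\lambda$ from above.

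We claim that there are elements $y_1,\dots,y_N\in\widehat S$, linearly independent over $P$, and numbers $t_j\geq0$ such that
\[
y_j\in Q_{t_j}\quad\text{and}\quad w(\disc(y_1,\dots,y_N))=2\sum_jt_j.
\]
Indeed, $O'/f_1O'=\prod_iO'/\mathfrak q_i^{\rho_i}$. Choose a basis of each factor adapted to the powers of $\mathfrak q_i$, and lift these to an $O$-basis of $O'$. For each $i$ and $0\leq l<\rho_i$, this gives $\gamma_i$ basis elements whose least value under the extensions of $w$ is $l/\rho_i$. Twice the sum of these values is $\sum\gamma_i(\rho_i-1)$, which is the order of the discriminant by \eqref{eq: Dedekind}. Multiplying a basis element by $0\neq u\in P$ adds $2w(u)$ to both quantities. We may thus clear denominators, and the claim follows.

Let $M=\widehat S/\sum Py_j$, and let $m$ be the $(d-1)$-dimensional multiplicity of this torsion $P$-module. At a height one prime $\p$ of $P$, formula \eqref{eq: Dedekind} gives
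\[
\ord_\p\disc(y_1,\dots,y_N)=2\,\length_{P_\p}(M_\p)+\length_{P_\p}\big((\Omega_{\widehat S/P})_\p\big).
\]
Multiply by $\eh(P/\p)$, which is the $\n$-adic order of a generator of $\p$, and sum over $\p$. The result is
\begin{equation}\label{eq: discriminant}
2\sum_jt_j=2m+\eh(Q;\Gamma).
\end{equation}

Since $\n^ly_j\subseteq Q_{l+t_j}$ and $\n^{\lceil t\rceil}\widehat S\subseteq Q_t$, we have
\[
\lambda(t)\leq\sum_j\#\{\alpha\in\N^d\mid|\alpha|+t_j<t\}+\length(M/\n^{\lceil t\rceil}M).
\]
Applying $\cL$ and then \eqref{eq: discriminant}, we find
\begin{align*}
\cL\lambda(x)&\leq\Big(\frac{x}{1-\exp(-x)}\Big)^d\sum_j\exp(-t_jx)+mx+O(x^2)\\
&=N+\tfrac12\big(dN-\eh(Q;\Gamma)\big)x+O(x^2).
\end{align*}
Now compare the coefficient of $x$ with the one in Corollary~\ref{cor: normalization}.
\end{proof}

In the other direction, log discrepancies force the Jacobian to vanish.

\begin{lemma}\label{lem: log pole}
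If $R$ is $\Q$-Gorenstein, then $v(\Gamma+D)\geq\sum_iv(f_i)-A(v)$ for every divisorial valuation $v$.
\end{lemma}
\begin{proof}
We may assume that $v=\ord_E$. Let $\eta=df_1\wedge\dots\wedge df_d$, so that $A(E)=1+\ord_E(\eta)-v(\Gamma+D)$. At the generic point of $E$, write $f_i=u_iz^{m_i}$ with $z$ a uniformizer and $u_i$ a unit. Then $\eta/(f_1\cdots f_d)=\bigwedge_i(du_i/u_i+m_i\,dz/z)$ has at most a simple pole. Hence $1+\ord_E(\eta)\geq\sum m_i$.
\end{proof}

\section{Multiplicities of valuation ideals}\label{section: valuation ideals}

We keep Setting~\ref{set: zero}. Stability plays no role in this section.

\subsection{Volumes}
Given divisorial valuations $v_0,\dots,v_r$ centered at maximal ideals of $S$, we set
\[
\fa_t=\{f\in S\mid v_i(f)\geq t\text{ for all }i\},\qquad\lambda(t)=\length(S/\fa_t),
\]
and $V=\vol(v_0,\dots,v_r)=\limsup_{t\to\infty}d!\,\lambda(t)/t^d$. As $\lambda$ is monotone, this upper limit may be taken along the multiples of any positive number.

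\begin{lemma}\label{lem: volume}
We have $V>0$. Moreover, let $I\subseteq\fa_n$ be $\m$-primary, and let $\Delta$ be an effective $\Q$-Cartier $\Q$-divisor with $v_i(\Delta)\geq t>0$ for all $i$. Then $\eh(I;\Delta)\geq Vn^{d-1}t$.
\end{lemma}
\begin{proof}
The residue field of $v_0$ has transcendence degree $d-1$ over $k$. So there are $g_1,\dots,g_d\in S$ of the same value $c>0$ such that the residues of $g_2/g_1,\dots,g_d/g_1$ are algebraically independent. The monomials in the $g_i$ of degree less than $j$ are then linearly independent modulo $\fa_{jc}$, whence $V\geq c^{-d}$.

Since $S$ is semilocal, we may scale $\Delta$ and $t$ to assume that $\Delta=\Div g$ with $g\in\fa_t$. Then $g\fa_{(j-1)t}\subseteq\fa_{jt}$, so
\[
\lambda(jt)-\lambda((j-1)t)\leq\length\big(S/(gS+\fa_{jt})\big)\leq\length\big(S/(gS+I^{\lceil jt/n\rceil})\big).
\]
Summing over $j$ and comparing leading terms gives $Vt^d\leq\eh(I;\Delta)(t/n)^{d-1}$.
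\end{proof}

\subsection{Approximation to second order}
Let $Y\to\Spec(S)$ be a projective resolution and let $H$ be a very ample divisor on $Y$. For an $\m$-primary ideal $\fa\subseteq S$ and $j\geq1$, let $\cJ(\fa^{1/j})\subseteq\sO_Y$ be the multiplier ideal of $(\fa\sO_Y)^{1/j}$ on $Y$. By its definition, it is contained in $\sO_Y(-Z)$ whenever $Z$ is an effective divisor with $\fa\sO_Y\subseteq\sO_Y(-jZ)$. We need two standard facts.
\begin{itemize}
\item[(J1)] The sheaf $\sO_Y(K_Y+(d+1)H)\otimes\cJ(\fa^{1/j})$ is globally generated.
\item[(J2)] We have $\fa\sO_Y\subseteq\cJ(\fa^{1/j})^j$.
\end{itemize}
Since $\fa\sO_Y$ is globally generated, (J1) follows from Nadel vanishing over $\Spec(S)$ and Castelnuovo--Mumford regularity \cite[Section 9.4]{Lazarsfeld}. Fact (J2) is subadditivity \cite{DEL}, \cite[Theorem 9.5.20]{Lazarsfeld}, combined with $\fa\sO_Y\subseteq\cJ(\fa)$. Both can be checked on a model of finite type after extending $k$ to its algebraic closure.

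\begin{proposition}\label{prop: approximation}
Let $v_0,\dots,v_r$ be divisorial valuations with $v_i(\m)=1$, such that every maximal ideal of $S$ is the center of one of them. Let $\epsilon>0$. After multiplying each $v_i$ by a suitable rational number in $[1,1+\epsilon]$, we have
\[
\eh(\fa_n)\leq Vn^d+O(n^{d-2})
\]
as $n$ runs through the multiples of some integer $s>0$.
\end{proposition}
\begin{proof}
We may assume that the $v_i$ are distinct. By blowing up centers that lie over subsets of codimension at least two, we obtain a resolution $Y$ on which each $v_i$ is given by a prime divisor $E_i$. Such a $Y$ carries an effective exceptional divisor $G$ with $-G$ ample. Replace $G$ by a multiple so that $-G$ and $-G-K_Y-(d+1)H$ are globally generated. The ideal $\fb_0=H^0(Y,\sO_Y(-G))$ has height at least two. By (J1), the sheaves $\fb_0\cJ(\fa^{1/j})$ are all globally generated.

Choose positive integers $c\geq\max_iv_i(\fb_0)$ and $l\geq c/\epsilon$, and put $\fb=\m^l\fb_0$ and $s=l+c$. Rescale the valuations so that $v_i(\fb)=s$ for all $i$. The scaling factors lie in $[1,1+\epsilon]$, and in particular $\m^n\subseteq\fa_n$. Let $n>2s$ be a multiple of $s$. We claim that
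\begin{equation}\label{eq: containment}
\fb^j\fa_{j(n-s)}\subseteq\overline{\fa_n^j}\quad\text{for all }j\geq1.
\end{equation}
Let $\cJ=\cJ(\fa_{j(n-s)}^{1/j})$. The divisor $Z=\frac{n-s}{s}\sum_i\ord_{E_i}(\fb)E_i$ is integral, so $\cJ\subseteq\sO_Y(-Z)$. The global sections of $\fb\cJ$ therefore lie in $\fa_n$. They generate $\fb\cJ$, so (J2) gives
\[
\fb^j\fa_{j(n-s)}\sO_Y\subseteq(\fb\cJ)^j\subseteq\fa_n^j\sO_Y,
\]
which proves \eqref{eq: containment}.

Let $b_1,b_2$ be general $k$-linear combinations of generators of $\fb$. Then $v_i(b_1)=v_i(b_2)=s$ for all $i$, and $\dim S/(b_1,b_2)\leq d-2$. Put $B=(b_1^j,b_2^j)$. By \eqref{eq: containment},
\[
\length\big(S/\overline{\fa_n^j}\big)\leq\length\big(S/(B+\m^{jn}S)\big)+\length\big(B/B\fa_{j(n-s)}\big).
\]
The first term is at most $j^2\length\big(S/((b_1,b_2)+\m^{jn}S)\big)\leq Cj^dn^{d-2}$, where $C$ does not depend on $j$ or $n$. For the second term, the Koszul relation gives a complex
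\[
S/\fa_{j(n-2s)}\xrightarrow{\ (b_2^j,\,-b_1^j)\ }\big(S/\fa_{j(n-s)}\big)^{\oplus2}\longrightarrow B/B\fa_{j(n-s)}.
\]
The second map is surjective. The first is injective because $v_i(b_1^j)=js$ for all $i$. Hence
\[
\length\big(S/\overline{\fa_n^j}\big)\leq2\lambda(j(n-s))-\lambda(j(n-2s))+Cj^dn^{d-2}.
\]
Multiply by $d!/j^d$, and let $j\to\infty$ along a sequence on which $d!\,\lambda(j(n-2s))/j^d$ tends to $V(n-2s)^d$. By \eqref{eq: Rees} we get
\[
\eh(\fa_n)\leq V\big(2(n-s)^d-(n-2s)^d\big)+d!\,Cn^{d-2}=Vn^d+O(n^{d-2}).\qedhere
\]
\end{proof}

\section{Lim-stable and semi-log canonical singularities}

\subsection{The main theorem}
We now combine the preceding estimates.

\begin{theorem}\label{thm: main}
Let $(R,\m)$ be an excellent, $(\mathrm S_2)$, $(\mathrm G_1)$ and $\Q$-Gorenstein local ring with a dualizing complex. Assume that either
\begin{enumerate}
\item $R$ is essentially of finite type over a field of characteristic zero, or
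\item $\dim(R)=2$.
\end{enumerate}
If $R$ is lim-stable, then $R$ is semi-log canonical.
\end{theorem}
\begin{proof}
A catenary $(\mathrm S_2)$ local ring is equidimensional \cite{Hartshorne} and has no embedded primes. So $R$ is reduced by Lemma~\ref{lem: reduced}. In case (1), the hypotheses pass to $R[T]_{(\m,T)}$ and the conclusion descends from it, so we may assume that $d\geq2$. We are then in Setting~\ref{set: general}.

By Lemma~\ref{lem: node}, it suffices to show that $(S,D)$ is log canonical. Suppose it is not, and fix $h$, $v_0$ and $a>0$ as in Lemma~\ref{lem: valuations}. Given a rational number $0<\epsilon<1$, choose $v_1,\dots,v_r$ as in that lemma.

\smallskip
\emph{Case (1).} Rescale the $v_i$ as in Proposition~\ref{prop: approximation}. The inequalities $A(v_i)\leq\epsilon v_i(h)-a$ persist. Also $V\geq V_0>0$, where $V_0$ is the volume of twice the original $v_0$ and does not depend on $\epsilon$.

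Let $n$ be a large multiple of $s$. General $k$-linear combinations $f_1,\dots,f_d$ of generators of $\fa_n$ generate a reduction $Q$ of $\fa_n$, and $\m^n\subseteq\overline Q$. Let $\Gamma=\Div(df_1\wedge\dots\wedge df_d)$ and $\Delta=\Gamma+D+\epsilon\Div h$. By Lemma~\ref{lem: log pole}, $v_i(\Delta)\geq dn+a$ for all $i$. Lemma~\ref{lem: volume} and Proposition~\ref{prop: Jacobian} now give
\begin{align*}
Vn^{d-1}(dn+a)&\leq\eh(Q;\Delta)\\
&\leq d\eh(Q)+n^{d-1}\eh(\m;D)-\eh(Q;D)+\epsilon n^{d-1}\eh(\m;\Div h).
\end{align*}
We have $\eh(Q)\leq Vn^d+O(n^{d-2})$ by Proposition~\ref{prop: approximation}. Lemma~\ref{lem: valuations}(3), with $t=n/(1+\epsilon)$, bounds $\eh(Q;D)$ from below. Cancel $dVn^d$, divide by $n^{d-1}$ and let $n\to\infty$. We obtain
\[
aV_0\leq\big(1-(1+\epsilon)^{1-d}\big)\eh(\m;D)+\epsilon\eh(\m;\Div h),
\]
which is false for small $\epsilon$.

\smallskip
\emph{Case (2).} Fix a resolution $Y_0$ on which $v_0$ is given by a curve. Let $Y$ be a resolution dominating $Y_0$ on which each $v_i$ is given by a curve $E_i$ and $\m\sO_Y=\sO_Y(-F)$. Below, $E$ runs over the exceptional curves of $Y$. Their intersection form is negative definite, and a divisor is ample if it is positive on each of them \cite{Lipman69}.

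First let $Z\leq nF$ be an exceptional divisor with $-Z$ very ample; its coefficients are then all positive. Put $I_t=H^0(Y,\sO_Y(-\lceil tZ\rceil))$ for $t\geq0$. Then $I_j=\overline{I_1^j}$, $\eh(I_1)=-Z^2$ and $\eh(I_1;D)=Z\cdot D_Y$. The adjunction formula $2\chi(\sO_C)=-C\cdot(C+K_Y)$ for effective exceptional $C$, together with Serre vanishing, gives
\[
\lambda(t)\coloneqq\length(S/I_t)=-\tfrac12\lceil tZ\rceil\cdot(\lceil tZ\rceil+K_Y)+O(1).
\]
The coefficients of $\lceil tZ\rceil-tZ$ are periodic in $t$ with mean $\frac12$, so
\[
\cL\lambda(x)=-Z^2-\tfrac12Z\cdot\Big(K_Y+\sum E\Big)x+o(x).
\]
Since $K_Y+D_Y+\sum E\equiv\sum A(E)E$, Corollary~\ref{cor: normalization} yields
\begin{equation}\label{eq: surface}
\sum_EA(E)(-Z\cdot E)\geq\eh(I_1;D)-n\eh(\m;D).
\end{equation}

Now let $L$ be the exceptional $\Q$-divisor that agrees with $F$ along $E_0,\dots,E_r$ and satisfies $L\cdot E=0$ for all other $E$. The divisor $F-L$ is supported on those other curves and is nonpositive on each of them, so it is effective. Hence $L\cdot E_i\leq F\cdot E_i\leq0$, and $-L$ is nef. Choose an exceptional $\Q$-divisor $0\leq G\leq F$ with $-G$ ample. For rational $0<\delta<1$ and sufficiently divisible $n$, apply \eqref{eq: surface} to $Z=n((1-\delta)L+\delta G)$. By Lemma~\ref{lem: valuations}(3), the right side is at least $-n\delta\eh(\m;D)$. Dividing by $n$ and letting $\delta\to0$, we get $\sum_EA(E)(-L\cdot E)\geq0$.

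Only the curves $E_i$ contribute to this sum, and Lemma~\ref{lem: valuations}(1) says that $A(E_i)\leq\epsilon\ord_{E_i}(h)-a\ord_{E_i}(L)$. Writing $H$ for the strict transform of $\Div h$, we conclude that
\[
a(-L^2)\leq\epsilon\sum_E\ord_E(h)(-L\cdot E)=\epsilon\,L\cdot H\leq\epsilon\,F\cdot H=\epsilon\eh(\m;\Div h).
\]
The pushforward $L_0$ of $L$ to $Y_0$ has coefficient at least $1$ along $E_0$, and $-L^2\geq-L_0^2$. By negative definiteness on $Y_0$, this is bounded below by a positive constant independent of $\epsilon$. We again have a contradiction for small $\epsilon$.
\end{proof}

\subsection{Numerically $\Q$-Gorenstein rings}
We finish by deriving the variant \cite[Theorem B(a)]{MS}, in which $R$ is normal and $K_R$ is only numerically $\Q$-Cartier. This condition is automatic in dimension two. Define $A(v)$ and $v(\Delta)$ by the numerical pullback $\pi^*_{\mathrm{num}}$. The only step above that needs a $\Q$-Cartier divisor is Lemma~\ref{lem: volume}, and it extends to numerically $\Q$-Cartier $\Delta$ as follows.

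Take $\pi\colon Y\to\Spec(R)$ and $G$ as in the proof of Proposition~\ref{prop: approximation}, such that moreover $I\sO_Y=\sO_Y(-Z)$. For rational $\delta>0$, the divisor $-\pi^*_{\mathrm{num}}\Delta-\delta G$ is ample. So it is $\Q$-linearly equivalent to an effective $\Q$-divisor $B$ with no exceptional component. Then $\Delta+\pi_*B$ is $\Q$-Cartier with pullback $\pi^*_{\mathrm{num}}\Delta+\delta G+B$, and Lemma~\ref{lem: volume} applies to it with the same $t$. The error term
\[
\eh(I;\pi_*B)=B\cdot Z\cdot(-Z)^{d-2}=-\delta\,G\cdot Z\cdot(-Z)^{d-2}
\]
tends to zero with $\delta$.

Thus, in either case of Theorem~\ref{thm: main}, a lim-stable, normal, numerically $\Q$-Gorenstein ring satisfies $A\geq0$. A numerically $\Q$-Gorenstein ring with $A\geq0$ is $\Q$-Gorenstein and log canonical, by \cite[Proposition 3.5]{Zhang} in characteristic zero and by \cite[Theorem 4.13]{Tanaka} in dimension two. This last implication, which \cite{MS} also quotes, does depend on the minimal model program. It is not needed for Theorem~\ref{thm A}. We do not treat the separate result \cite[Theorem B(b)]{MS} on rings with $\lm(R)=1$ and canonical singularities.

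\end{document}
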